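\documentclass[10pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\numberwithin{equation}{section}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cst}{\mathrm{C^*}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tens}{\otimes}
\newcommand{\Dop}{\Delta^{\mathrm{op}}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Dh}{\widehat{\Delta}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\Comp}{\mathscr{K}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[A quantum group does not depend on its multiplicative unitary]
{A short proof that a quantum group\\ does not depend on its multiplicative
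unitary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
So{\l}tan and Woronowicz proved that the ultraweak topology, the coinverse with
its polar decomposition, the reduced dual and the reduced bicharacter of a
quantum group $(A,\Delta)$ do not depend on the modular multiplicative unitary
from which $(A,\Delta)$ is constructed. We derive the whole theorem from two
identities satisfied by one explicit unitary operator. The proof uses neither
the representation theory of quantum groups nor an appeal to duality.
\end{abstract}

\maketitle

\section{Introduction}

A multiplicative unitary in the sense of Baaj and Skandalis (\cite{bs}) is a
unitary solution $W\in\B(H\tens H)$ of the pentagon equation
$W_{23}W_{12}=W_{12}W_{13}W_{23}$. If $W$ is \emph{manageable} (\cite{mu}) or,
more generally, \emph{modular} (\cite{mmu}), then its slices form a dense subset
of a $\cst$-algebra $A$ which carries a comultiplication $\Delta$. The same
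construction gives an ultraweak topology on $A$, a coinverse
$\kappa=R\circ\tau_{i/2}$, a dual $(\Ah,\Dh)$ and a bicharacter in
$\M(\Ah\tens A)$. Inequivalent operators $W$ may lead to the same pair
$(A,\Delta)$. So{\l}tan and Woronowicz showed in \cite{sw} that all the
additional objects are nevertheless determined by this pair.

Their proof rests on representation theory. It introduces tensor products,
contragredients and quasi equivalence of representations, and it attaches a
$\cst$-algebra to every representation. The last step uses Theorems 1.6 and 1.7
of \cite{mu}, the theory of generators from \cite{gen}, and the replacement of a
modular unitary by a manageable one. Absorbing representations are then shown to
be quasi equivalent, which identifies $\Ah$. To reach the topology of $A$, the
argument is run a second time for the dual quantum group and combined with
biduality.

We replace all of this by one computation. The complex conjugate of a modular
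multiplicative unitary implements the opposite comultiplication of $A$. Fix one
such operator $V$, acting on $K\tens K$, together with the corresponding
embedding $\rho$ of $A$ into $\B(K)$. Given any $W$ which produces $(A,\Delta)$
through an embedding $\pi$ of $A$ into $\B(H)$, we write down a unitary $Z$ on
$H\tens K$ such that
\[
Z\bigl(\pi(a)\tens I\bigr)Z^*=I\tens\rho(a)
\qquad\text{and}\qquad
Z_{12}^*W_{13}Z_{12}=V_{23}^*.
\]
The right hand sides do not involve $W$. The first identity therefore fixes the
topology of $A$, and the second fixes the dual, the bicharacter and the
coinverse. The only result we quote is the structure theorem for a single
modular unitary (Theorem \ref{structure}), which defines the objects to be
compared and is also the starting point of \cite{sw}.

The idea of playing a left handed object against a right handed one is not ours.
In the present context it comes from \cite[Section 3]{sw}, and our second
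identity is an explicit form of the absorption argument given there. Meyer and
Roy recast that argument for tensor categories in \cite[Section 2]{mr}, where
mixed pentagon equations such as \eqref{mixed1} and \eqref{mixed2} below appear.
Closest to our computation is an argument of Woronowicz recorded by Roy
(\cite[Proposition 3.2]{roy}). It uses a unitary of the same form as $Z$ to
compare a Heisenberg pair with an anti-Heisenberg pair, obtaining our first
identity in that setting, and treats $\Ah$ by a parallel argument. The passage
between the two kinds of pairs by means of unitary coinverses is described in
\cite{mrw} and \cite{rw}. Those pairs, however, represent a reduced dual fixed in
advance, and the fact that a second multiplicative unitary yields such a pair is
part of the theorem of \cite{sw}. What we add is that no dual has to be fixed,
and that the same $Z$ handles both legs of $W$. This is what makes the general
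representation theory and the second pass through the dual unnecessary.

The paper is organized as follows. Section \ref{results} contains the
definitions and the statement of the theorem. In Section \ref{pairs} we construct
$V$ and $Z$, and in Section \ref{proofm} we read off the theorem.

Hilbert spaces are separable and non zero, tensor products of $\cst$-algebras are
minimal, and representations of $\cst$-algebras are non degenerate. We write
$\Mor(A,B)$ for the set of non degenerate $*$-homomorphisms $A\to\M(B)$. Morphisms
and slice maps are extended to multiplier algebras without comment
(cf.~\cite{lance}); the extension of an injective morphism is injective. The flip
of a tensor product of two algebras is denoted by $\sigma$, and
$\Dop=\sigma\circ\Delta$. The complex conjugate of a Hilbert space $H$ is
$\ol{H}$, and $\xi\mapsto\ol{\xi}$ is the canonical antiunitary $H\to\ol{H}$.

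\section{Definitions and results}\label{results}

\begin{defn}[{\cite[Definition 2.1]{mmu}}]
A multiplicative unitary $W\in\B(H\tens H)$ is called \emph{modular} if there are
injective positive selfadjoint operators $Q,\widehat{Q}$ on $H$ and a unitary
$\widetilde{W}$ on $\ol{H}\tens H$ such that $W$ commutes with
$\widehat{Q}\tens Q$ and
\[
\bigl(x\tens u\,\big|\,W\,\big|\,z\tens y\bigr)
=\bigl(\ol{z}\tens Qu\,\big|\,\widetilde{W}\,\big|\,\ol{x}\tens Q^{-1}y\bigr)
\]
whenever $x,z\in H$, $u\in\Dom(Q)$ and $y\in\Dom(Q^{-1})$.
\end{defn}

Modularity will be used only through the following result.

\begin{thm}[{\cite[Theorem 1.5]{mu}, \cite[Theorem 2.3]{mmu}}]\label{structure}
For a modular multiplicative unitary $W\in\B(H\tens H)$ let $A$ and $\Ah$ be the
norm closures of
\[
\bigl\{(\eta\tens\id)W:\:\eta\in\B(H)_*\bigr\}\qquad\text{and}\qquad
\bigl\{(\id\tens\omega)(W^*):\:\omega\in\B(H)_*\bigr\}
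\]
respectively. Then
\begin{enumerate}
\item\label{s1} $A$ and $\Ah$ are $\cst$-algebras acting non degenerately on $H$,
and $W\in\M(\Ah\tens A)$;
\item\label{s2} exactly one $\Delta\in\Mor(A,A\tens A)$ satisfies
$(\id\tens\Delta)W=W_{12}W_{13}$;
\item\label{s3} the rule $(\eta\tens\id)W\mapsto(\eta\tens\id)(W^*)$, where
$\eta\in\B(H)_*$, defines a closable operator on the Banach space $A$; its
closure is denoted by $\kappa$;
\item\label{s4} $\kappa$ can be written in exactly one way as
$\kappa=R\circ\tau_{i/2}$, where $\tau_{i/2}$ is the analytic generator of a one
parameter group $(\tau_t)_{t\in\RR}$ of $*$-automorphisms of $A$ and $R$ is an
ultraweakly continuous involutive $*$-anti-automorphism of $A$ commuting with
every $\tau_t$;
\item\label{s5} $\Delta\circ R=(R\tens R)\circ\Dop$.
\end{enumerate}
\end{thm}

One calls $\kappa$ the \emph{coinverse}, $R$ the \emph{unitary coinverse} and
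$(\tau_t)$ the \emph{scaling group}. Slicing the first leg of the pentagon
equation and using Statement \eqref{s2} we get
\begin{equation}\label{impl}
\Delta(a)=W(a\tens I)W^*,\qquad a\in A.
\end{equation}
The \emph{reduced dual} is the pair $(\Ah,\Dh)$, where
$\Dh\in\Mor(\Ah,\Ah\tens\Ah)$ is given by
$\Dh(x)=\sigma\bigl(W^*(I\tens x)W\bigr)$ (cf.~\cite[Section 2]{mmu}). In terms
of $\Dh$ the pentagon equation reads
\begin{equation}\label{bichar}
(\Dh\tens\id)W=W_{23}W_{13}.
\end{equation}
As an element of $\M(\Ah\tens A)$, the operator $W$ is called the \emph{reduced
bicharacter}.

\begin{defn}[{\cite[Section 2]{sw}}]
Let $A$ be a $\cst$-algebra and let $\Delta\in\Mor(A,A\tens A)$. A modular
multiplicative unitary $W\in\B(H\tens H)$ \emph{gives rise} to $\GG=(A,\Delta)$
\emph{through} $\pi$ if $\pi$ is an isomorphism of $A$ onto the algebra
associated with $W$ in Theorem \ref{structure} and $\pi$ intertwines the
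comultiplications. If such $W$ and $\pi$ exist, $\GG$ is a \emph{quantum group}.
\end{defn}

In this situation we use $\pi$ to transport $\kappa$, $R$ and $(\tau_t)$ to $A$
and to regard $W$ as an element of $\M(\Ah\tens A)$. We can now state the theorem
of So{\l}tan and Woronowicz (\cite[Theorem 5]{sw}; Theorem 2.5 in the arXiv
version), with the meaning of independence written out.

\begin{thm}\label{main}
Let $\GG=(A,\Delta)$ be a quantum group. For $j=1,2$ let
$W_j\in\B(H_j\tens H_j)$ be a modular multiplicative unitary giving rise to $\GG$
through $\pi_j$, and let $\kappa_j$, $R_j$, $(\tau^j_t)$, $\Ah_j$, $\Dh_j$ be the
associated objects. Then
\begin{enumerate}
\item\label{m1} $\pi_1$ and $\pi_2$ induce the same ultraweak topology on $A$;
\item\label{m2} $\kappa_1=\kappa_2$, with equality of domains, $R_1=R_2$, and
$\tau^1_t=\tau^2_t$ for all $t\in\RR$;
\item\label{m3} there is a unique isomorphism $\Phi\colon\Ah_1\to\Ah_2$ such that
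$(\Phi\tens\id)W_1=W_2$. It satisfies
$\Dh_2\circ\Phi=(\Phi\tens\Phi)\circ\Dh_1$ and is a homeomorphism for the
ultraweak topologies.
\end{enumerate}
\end{thm}

\section{Covariant pairs}\label{pairs}

\subsection{Definition and existence}

\begin{defn}
Let $A$ be a $\cst$-algebra and let $\Delta\in\Mor(A,A\tens A)$. A
\emph{covariant pair for $\Delta$} on a Hilbert space $H$ consists of a
representation $\pi$ of $A$ on $H$ and a unitary
$W\in\M\bigl(\Comp(H)\tens A\bigr)$ such that
\begin{align}
(\id\tens\Delta)W&=W_{12}W_{13},\label{rep}\\
(\pi\tens\id)\Delta(a)&=W\bigl(\pi(a)\tens I\bigr)W^*,\qquad a\in A.\label{cov}
\end{align}
\end{defn}

If a modular multiplicative unitary $W$ gives rise to $(A,\Delta)$ through $\pi$,
then $(\pi,W)$ is a covariant pair for $\Delta$. Indeed,
$W\in\M(\Ah\tens A)\subset\M\bigl(\Comp(H)\tens A\bigr)$ by Theorem
\ref{structure}\,\eqref{s1}, and the two conditions are Theorem
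\ref{structure}\,\eqref{s2} and formula \eqref{impl}. Complex conjugation
produces a pair for the opposite comultiplication.

\begin{prop}\label{mirror}
If $(A,\Delta)$ is a quantum group, then there is a covariant pair $(\rho,V)$ for
$\Dop$.
\end{prop}

\begin{proof}
Choose a modular multiplicative unitary $W\in\B(H\tens H)$ giving rise to
$(A,\Delta)$, identify $A$ with its image in $\B(H)$, and put $K=\ol{H}$. For an
operator $m$ on a tensor power of $H$ define $\ol{m}$ on the same power of $K$ by
$\ol{m}\,\ol{\xi}=\ol{m\xi}$. This operation is conjugate linear and preserves
norms, products, adjoints and tensor products. Hence $\ol{W}$ is a multiplicative
unitary, it belongs to $\M\bigl(\Comp(K)\tens\ol{A}\bigr)$, and
\[
\rho(a)=\ol{R(a^*)}
\]
defines a (linear) $*$-isomorphism of $A$ onto the non degenerate $\cst$-algebra
$\ol{A}\subset\B(K)$. By Theorem \ref{structure}\,\eqref{s5} and \eqref{impl},
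\begin{equation}\label{implop}
(\rho\tens\rho)\Dop(a)=\ol{(R\tens R)\Dop(a^*)}=\ol{\Delta\bigl(R(a^*)\bigr)}
=\ol{W}\bigl(\rho(a)\tens I\bigr)\ol{W}^{\,*}.
\end{equation}
Let $V=(\id\tens\rho^{-1})\ol{W}\in\M\bigl(\Comp(K)\tens A\bigr)$. Since $\rho$ is
faithful, \eqref{implop} is condition \eqref{cov} for $\rho$, $V$ and $\Dop$.
Condition \eqref{rep} follows from \eqref{implop} and the pentagon equation:
\[
(\id\tens\rho\tens\rho)(\id\tens\Dop)V
=\ol{W}_{23}\ol{W}_{12}\ol{W}_{23}^{\,*}=\ol{W}_{12}\ol{W}_{13}
=(\id\tens\rho\tens\rho)(V_{12}V_{13}).\qedhere
\]
\end{proof}

\subsection{The exchange operator}

In the next proposition $A$ is any $\cst$-algebra and $\Delta$ is any element of
$\Mor(A,A\tens A)$.

\begin{prop}\label{exchange}
Let $(\pi,W)$ be a covariant pair for $\Delta$ on $H$ and let $(\rho,V)$ be a
covariant pair for $\Dop$ on $K$. Define unitary operators on $H\tens K$ by
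\[
X=(\id\tens\rho)W,\qquad Y=\sigma\bigl((\id\tens\pi)V\bigr),\qquad Z=Y^*X.
\]
Then
\begin{align}
Z\bigl(\pi(a)\tens I\bigr)Z^*&=I\tens\rho(a)&&\text{for all }a\in A,\label{Z1}\\
Z_{12}^*W_{13}Z_{12}&=V_{23}^*
&&\text{in }\M\bigl(\Comp(H)\tens\Comp(K)\tens A\bigr).\label{Z2}
\end{align}
\end{prop}

\begin{proof}
Apply $\id\tens\rho$ to \eqref{cov} for the pair $(\pi,W)$, and
$\sigma\circ(\id\tens\pi)$ to \eqref{cov} for the pair $(\rho,V)$. The result is
\[
X\bigl(\pi(a)\tens I\bigr)X^*=(\pi\tens\rho)\Delta(a)
=Y\bigl(I\tens\rho(a)\bigr)Y^*,
\]
which is \eqref{Z1}.

Next we compute $(\id\tens\rho\tens\id)(\id\tens\Dop)W$ in two ways. Condition
\eqref{cov} for $(\rho,V)$, applied to the second leg of $W$, gives
$V_{23}X_{12}V_{23}^*$. Condition \eqref{rep} says that
$(\id\tens\Dop)W=W_{13}W_{12}$, and so gives $W_{13}X_{12}$. Thus
\begin{equation}\label{mixed1}
V_{23}X_{12}V_{23}^*=W_{13}X_{12}.
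\end{equation}
Our assumptions are unchanged if we interchange the two pairs and replace $\Delta$
by $\Dop$. After a flip of the first two legs this interchanges $X_{12}$ with
$Y_{12}$ and $W_{13}$ with $V_{23}$. Therefore also
\begin{equation}\label{mixed2}
W_{13}Y_{12}W_{13}^*=V_{23}Y_{12}.
\end{equation}
Solving \eqref{mixed1} and \eqref{mixed2} for $V_{23}^*W_{13}$ we find
\[
X_{12}V_{23}^*X_{12}^*=V_{23}^*W_{13}=Y_{12}W_{13}Y_{12}^*,
\]
which is \eqref{Z2}.
\end{proof}

\begin{rem}
Let $A=\mathrm{C}_0(G)$ for a second countable locally compact group $G$, and let
$H$ and $K$ be the $L^2$-spaces of a right and a left Haar measure, with the
pairs given by multiplication operators and translations. Then
$(X\xi)(x,y)=\xi(xy,y)$, $(Y\xi)(x,y)=\xi(x,xy)$ and
$(Z\xi)(x,y)=\xi(y,x^{-1}y)$. Changes of variables of this kind underlie the
classical proof of uniqueness of the Haar measure (\cite[\S\S\,59--60]{halmos}).
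\end{rem}

\section{Proof of the main theorem}\label{proofm}

Fix a covariant pair $(\rho,V)$ for $\Dop$ on a Hilbert space $K$ (Proposition
\ref{mirror}). For $j=1,2$ let $Z_j\in\B(H_j\tens K)$ be the unitary which
Proposition \ref{exchange} assigns to $(\pi_j,W_j)$ and $(\rho,V)$. We shall use
the fact that amplification of operators and conjugation by a unitary are
isometric $*$-homomorphisms and ultraweak homeomorphisms onto their images.

\medskip
{\sc Ad \eqref{m1}.} By \eqref{Z1} the representations
$a\mapsto\pi_j(a)\tens I$ and $a\mapsto I\tens\rho(a)$ are unitarily equivalent.
Hence both $\pi_1$ and $\pi_2$ induce on $A$ the same ultraweak topology as
$\rho$. Let $A_*$ be the space of functionals continuous for this topology, so
that $A_*=\{\omega\circ\pi_j:\:\omega\in\B(H_j)_*\}$ for either $j$.

\medskip
{\sc Ad \eqref{m3}.} Take adjoints in \eqref{Z2} and apply $\omega\in A_*$ to the
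third leg:
\begin{equation}\label{slice}
Z_j^*\bigl([(\id\tens\omega)(W_j^*)]\tens I\bigr)Z_j=I\tens(\id\tens\omega)V.
\end{equation}
Let $B\subset\B(K)$ be the norm closure of
$\{(\id\tens\omega)V:\:\omega\in A_*\}$. The slices $(\id\tens\omega)(W_j^*)$ are
dense in $\Ah_j$, so \eqref{slice} gives $Z_j^*(\Ah_j\tens I)Z_j=I\tens B$.
Consequently $B$ is a $\cst$-algebra, and the formula
\[
Z_j^*(x\tens I)Z_j=I\tens\Phi_j(x),\qquad x\in\Ah_j,
\]
defines an isomorphism $\Phi_j\colon\Ah_j\to B$ which is an ultraweak
homeomorphism. Put $\Phi=\Phi_2^{-1}\circ\Phi_1$. By \eqref{slice},
\[
\Phi\bigl((\id\tens\omega)(W_1^*)\bigr)=(\id\tens\omega)(W_2^*),
\qquad\omega\in A_*.
\]
Slices by elements of $A_*$ separate the points of $\M(\Ah_2\tens A)$, so this
condition is equivalent to $(\Phi\tens\id)W_1=W_2$. It determines $\Phi$ on a
dense subset of $\Ah_1$, which proves uniqueness. Finally \eqref{bichar} gives
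\[
\bigl([\Dh_2\circ\Phi]\tens\id\bigr)W_1=(W_2)_{23}(W_2)_{13}
=\bigl([(\Phi\tens\Phi)\circ\Dh_1]\tens\id\bigr)W_1.
\]
Taking adjoints and slicing the last leg we get
$\Dh_2\circ\Phi=(\Phi\tens\Phi)\circ\Dh_1$.

\medskip
{\sc Ad \eqref{m2}.} Let $\eta_2\in\B(H_2)_*$. As $\Phi$ is ultraweakly
continuous, $\eta_2\circ\Phi$ is the restriction to $\Ah_1$ of some
$\eta_1\in\B(H_1)_*$. From $(\Phi\tens\id)W_1=W_2$ we obtain
\[
(\eta_1\tens\id)W_1=(\eta_2\tens\id)W_2\qquad\text{and}\qquad
(\eta_1\tens\id)(W_1^*)=(\eta_2\tens\id)(W_2^*).
\]
Using $\Phi^{-1}$ we can in the same way find $\eta_2$ for a given $\eta_1$. Thus
$W_1$ and $W_2$ define the same closable operator in Theorem
\ref{structure}\,\eqref{s3}, and $\kappa_1=\kappa_2$. By Statement \eqref{m1},
ultraweak continuity of a map on $A$ means the same for $j=1$ and $j=2$. The
uniqueness in Theorem \ref{structure}\,\eqref{s4} now gives $R_1=R_2$ and
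$\tau^1_t=\tau^2_t$ for all $t\in\RR$. \qed

\begin{rem}
The same argument applies to an arbitrary covariant pair $(\pi,U)$ for $\Delta$,
with no modularity assumed of $U$. Let $Z$ be the unitary assigned to $(\pi,U)$
and the pair $(\rho,V)$ constructed in Proposition \ref{mirror}. By \eqref{Z1},
$\pi$ is faithful and induces the ultraweak topology of Theorem \ref{main}. By
\eqref{Z2}, the formula
$\widehat{\pi}(x)\tens I=Z\bigl(I\tens\Phi_1(x)\bigr)Z^*$ defines a faithful
representation $\widehat{\pi}$ of $\Ah_1$ with $(\widehat{\pi}\tens\id)W_1=U$. So
every covariant pair comes from a Heisenberg pair in the sense of \cite{mrw}.
\end{rem}

\end{document}
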